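\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[authoryear,square]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{General Question}
\newtheorem{inftheorem}{Informal Theorem}
\newtheorem*{opproblem}{Open Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\maj}{maj}
\newcommand{\tap}[1]{\langle #1\rangle}
\newcommand{\LMC}{\textup{\textsc{Local-Max-Cut}}}
\newcommand{\LO}{\textup{\textsc{LocalOpt}}}

\title{Computing Locally Optimal Cuts in Graphs of Degree Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of finding a cut of a weighted graph that cannot be improved by moving one vertex, or equivalently, a pure Nash equilibrium of a cut game. We prove that it is PLS-complete on graphs of maximum degree four. The problem was known to be solvable in polynomial time for degree three and PLS-complete for degree five, so this closes the last open case of a question of Ackermann, R\"oglin and V\"ocking. Our reduction evaluates Boolean formulas in \emph{discounted layers}, as does a recent hardness proof for first-price auctions with correlated priors. The main new gadget is a \emph{lock}: a heavy subgraph of degree four that certifies the satisfiability of a formula, and that arbitrarily light edges can force to do so once they carry a solution.
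\end{abstract}

\tableofcontents

\section{Introduction}

Max-Cut is one of the basic examples in the theory of local search. We are given a graph with weights on its edges, and we look for a partition of the vertices into two sides such that no single vertex can increase the weight of the cut by changing sides. These locally optimal cuts are also the pure Nash equilibria of the \emph{cut game}, in which every vertex is a player who wants to disagree with her neighbours. \citet{SY91} proved that finding one is complete for the class PLS of \citet{JPY88}. Their theorem has since been the starting point of many hardness results, for example for congestion games \citep{FPT04,ARV08} and hedonic games \citep{GS19}.

The graphs of \citeauthor{SY91} have unbounded degree, and sparse graphs can be much easier. On cubic graphs, a locally optimal cut can be found in polynomial time \citep{Loebl91}, and in fact every sequence of improving moves has at most quadratic length \citep{Poljak95}. This led \citet{ARV08} to ask for the smallest degree at which the problem is PLS-complete. \citet{ET11} proved completeness for maximum degree five, which leaves a single case.

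For degree four, \citet{MT10} showed that local search can need exponentially many steps under every pivoting rule, and that it is PSPACE-hard to find a local optimum reachable from a given cut. Neither result excludes an efficient algorithm that finds \emph{some} local optimum by other means. The distinction is a real one: there are problems on which local search is exponentially slow although even a global optimum is easy to compute \citep{HHH26}. The following question has therefore stood since 2011, and is listed as open in the recent papers of \citet{KV26} and \citet{HHH26}.

\begin{question}\label{q:main}
Is it PLS-complete to find a locally optimal cut in a graph of maximum degree four?
\end{question}

\subsection{Our Results and Techniques}

We answer General Question~\ref{q:main} in the affirmative.

\begin{inftheorem}
Finding a locally optimal cut is PLS-complete on simple $4$-regular graphs with positive integer weights.
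\end{inftheorem}

The formal statements are Theorem~\ref{thm:main} and Corollary~\ref{cor:main}. Thus the answer to the question of \citet{ARV08} is four, unless all of PLS can be solved in polynomial time. The bounds that \citet{ET11} derive for Max-2SAT and for congestion games improve accordingly.

\paragraph{Discounted layers.}
We share the use of discounted layers with the proof by \citet{FGHK25} that it is NP-hard to decide whether a first-price auction with a correlated prior has a pure equilibrium. A common prior makes influence mutual, since a point of the support is seen by every bidder who is active in it. Their idea is to give the influence a direction by arranging the bidders in layers, each discounted relative to the previous one. The first layer holds free variables, the middle layers evaluate a formula, and the last layer has no equilibrium unless the formula is satisfied.

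A weighted graph can be read as a prior of this kind: draw an edge with probability proportional to its weight, and let its two endpoints play. However, cut games always have pure equilibria, so the last layer has no counterpart. Our construction has a second sequence of discounted layers, which observes the first and breaks its ties. We call the resulting gadget a \emph{lock}.

\begin{inftheorem}
For every formula there is a gadget of maximum degree four, with an output bit $p$ and an input for a target assignment, such that at every locally optimal cut:
\begin{itemize}[label=-]
\item if $p=1$, then the gadget displays a solution of the formula;
\item if the target is a solution, then $p=1$.
\end{itemize}
The edges that deliver the target can be arbitrarily lighter than the edges that read the output.
\end{inftheorem}

The two properties are Lemmas~\ref{lem:sound} and~\ref{lem:complete}. Because the input is lighter than the output, the target can be computed \emph{from} the output by a discounted circuit. Given a local search problem, we use one lock for each bit of its objective function. Together the locks display a feasible point and certify a lower bound on its value. Their targets are derived from the improving neighbour of this point. If that neighbour were really better, some lock would violate the second property.

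\paragraph{Rings.}
The difficulty is to build a lock with only four edges per vertex. Light edges can steer a heavy vertex only if its heavy edges cancel. To pass a constraint from one layer to the next, we would like a vertex to have one cancelling pair of edges in each of the two layers. The edge that breaks the tie would then be its fifth.

We save this edge by placing the vertices on odd cycles, which we call \emph{rings}. An odd cycle always has an uncut edge. If the weights decrease very slightly along the cycle, this edge tends to travel forwards, flipping each vertex that it passes. So the two edges of the ring also break the tie, and only one vertex per ring needs outside control. The price is that a ring cannot be turned backwards. To undo a step it must complete its round, and it may be blocked by other rings on the way. Most of our analysis shows that such deadlocks do not occur.

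\subsection{Further Related Work}

Several of our ingredients have older sources. In local search, geometrically decreasing weights go back to \citet{Krentel90} and \citet{SY91}. Their realisation in degree four (our Lemma~\ref{lem:discount}) is essentially due to \citet{MT10}. Light circuits that observe heavy vertices and bias others are central to the degree-five proof of \citet{ET11}, which is the work closest to ours, and our rails resemble the biased paths used there. That proof follows Krentel's scheme of two competing copies of a circuit. Our use of one witnessed query per bit instead mirrors the characterisation of PLS by computations with an NP oracle, which stems from \citet{BK94}; see \citet[Proposition~6.11]{Thapen24}. A ring behaves like a twisted ring counter in digital design, and we avoid deadlocks by the classical device of acquiring resources in a fixed order \citep{Havender68}. Our contribution is the lock and its implementation in degree four.

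A simpler proof of the exponential lower bound for local search in degree four was given by \citet{MS24}. For constraint problems with larger domains or arities, PLS-completeness with few occurrences per variable is due to \citet{DM13}. If mixed strategies are allowed, finding an equilibrium of a network coordination game is CLS-complete \citep{APY26}.

\section{Preliminaries}

\subsection{General Notation}

We write $[n]=\{1,\dots,n\}$ and identify true and false with $1$ and $0$. The majority of three bits is denoted by $\maj$, and the truth value of a statement $A$ by $\mathbf 1[A]$.

\subsection{Locally Optimal Cuts}

\begin{definition}[\LMC]
An instance is a simple graph with positive integer edge weights, written in binary. A \emph{cut} assigns a side $\chi(v)\in\{0,1\}$ to every vertex $v$. Its weight is the total weight of the edges whose endpoints have different sides. The task is to find a \emph{locally optimal} cut, that is, one whose weight cannot be increased by changing the side of a single vertex.
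\end{definition}

This problem is in PLS. A \emph{PLS-reduction} consists of a polynomial-time map on instances and a polynomial-time map that turns local optima of the new instance into local optima of the original one \citep{JPY88}. We use rational weights during our construction and scale them at the end.

\subsection{Representation of Boolean Values}\label{sec:values}

Every vertex $v$ of our graphs is labelled with a \emph{polarity} $\pi(v)\in\{0,1\}$, and there is a reference vertex $\kappa_0$. The \emph{value} of $v$ in a cut $\chi$ is
\[
\chi(v)\oplus\chi(\kappa_0)\oplus\pi(v).
\]
We use the same symbol for a vertex and its value.

An edge is \emph{straight} if its endpoints have different polarities, and \emph{twisted} otherwise. A straight edge is cut exactly when its endpoints have equal values, and a twisted edge exactly when they have different values. Accordingly, we say that at $v$ the edge $vv'$ \emph{votes} for the value $v'$ if it is straight, and for $\neg v'$ if it is twisted. A cut is locally optimal if and only if, at every vertex, the edges voting for its value carry at least half of the incident weight.

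\paragraph{Constant edges.}
We may give a vertex a \emph{constant edge}, which votes for a fixed value of our choice. Such edges are implemented once the rest of the graph is complete. Suppose that there are $K$ of them, and let $M$ be an integer larger than all the weights. Add a path $\kappa_0,\kappa_1,\dots,\kappa_{2K}$ in which $\kappa_{i-1}\kappa_i$ has weight $(2K-i+1)M$, and let the $i$-th constant edge end at $\kappa_{2i-1}$ or at $\kappa_{2i}$. At each $\kappa_i$ with $i\geq1$, the edge to $\kappa_{i-1}$ outweighs all other edges together. So the sides alternate along the path in every locally optimal cut, and one of the two possible endpoints gives the required vote.

\section{Discounted Circuits, Rings and Rails}\label{sec:blocks}

This section describes our three building blocks. All claims about values refer to an arbitrary locally optimal cut of the final graph.

\subsection{Discounted Circuits}

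The graph is built in steps. We maintain a \emph{scale} $\sigma$, which is initially $1$ and never increases. To \emph{release} a vertex means to promise that it will receive at most one further edge, of weight at most the current scale. A released vertex that has not yet received this edge is a \emph{signal}. Every edge that we attach to a signal will have weight at most the scale at that moment, so all promises are kept.

\begin{lemma}[Discounting]\label{lem:discount}
Let $C$ be a Boolean circuit whose inputs are signals. We can add $O(|C|)$ vertices, and divide $\sigma$ by $4^{O(|C|)}$, so as to obtain a new signal for every output and every input of $C$. Each new signal has a polarity of our choice and carries the value of that output or input. The added vertices have degree at most four in the final graph.
\end{lemma}

\begin{proof}
Add the inputs of $C$ to its outputs. Rewrite $C$ using copy gates and negation gates of fan-out at most two, and binary conjunctions of fan-out one. By inserting copy gates, we may assume that every input feeds exactly one gate, that the two inputs of a conjunction are distinct, and that every output is a copy gate of fan-out zero.

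Create a vertex for every gate and an edge for every wire. An edge that enters a negation is twisted, and all others are straight. Inserting a copy gate on a wire reverses the polarity. We can therefore ensure that the two inputs of each conjunction have equal polarities, and that the outputs have the prescribed ones. Give every conjunction a third entering edge, which is constant and votes for $0$.

Number the gates $1,\dots,K$ in topological order, and give the edges entering gate $i$ the weight $4^{-i}\sigma$. Then replace $\sigma$ by $4^{-K-1}\sigma$ and release the outputs. At any gate, the edges that do not enter it have total weight at most half that of one entering edge. So the gate takes the value voted for by the majority of its one or three entering edges, which is the correct value.
\end{proof}

We refer to an application of this lemma as \emph{computing} a signal. Since inputs are issued again, a value that has been a signal once can be used in all later computations.

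To \emph{hint} a vertex $v$ means to compute a signal and join it to $v$ by a straight edge whose weight is the current scale. We write $h(v)$ for the value of this signal. We always compute a spare copy, so that $h(v)$ can also be used later.

\subsection{Rings}

A \emph{ring} with \emph{base weight} $\omega$ is a cycle $(v_0,v_1,\dots,v_{L-1})$ of odd length in which the polarities alternate from $v_0$ to $v_{L-1}$. Thus $v_{L-1}v_0$ is twisted and its other edges are straight. The vertex $v_0$ is the \emph{valve}. Each other vertex is of one of three kinds:
\begin{itemize}[label=-]
\item a \emph{heavy} vertex has two additional edges, its \emph{side edges}, both of weight $4\omega$;
\item a \emph{light} vertex has two side edges, both of weight $\omega/4$;
\item a \emph{plain} vertex has no side edges.
\end{itemize}

The exact weights on the cycle are fixed only when the valve is hinted, which may be much later in the construction. If the hint edge has weight $\theta\leq\omega$, we put $\eta=4^{-L}\theta$ and give the edge from $v_i$ to its successor the weight
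\[
\omega+(L-1-i)\,\eta \qquad (0\leq i\leq L-1).
\]
We then set $\sigma=\eta/4$ and release the valve and the plain vertices.

\begin{lemma}\label{lem:ring}
The vertices of a ring satisfy the following.
\begin{enumerate}[label=(\alph*)]
\item $v_0=\maj(h(v_0),v_1,\neg v_{L-1})$.
\item A heavy vertex $v_i$ equals the majority of $v_{i-1}$ and the votes of its two side edges.
\item If a light vertex $v_i$ differs from $v_{i-1}$, then both side edges and the edge to its successor vote for the value of $v_i$.
\item A plain vertex $v_i$ equals $v_{i-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $L\eta\leq\theta\leq\omega$, all weights on the cycle lie in $[\omega,2\omega)$.

(a) The three relevant edges have weights $\theta$, $\omega+(L-1)\eta$ and $\omega$. Any two of them exceed the third by at least $\eta$, and the fourth edge, if present, has weight at most $\eta/4$.

In the other cases, the edge from the predecessor is heavier than the edge to the successor by $\eta$. This gives (d), because a plain vertex has at most one more edge, of weight at most $\eta/4$. It also shows that $v_i=v_{i-1}$ whenever two side edges cast opposite votes. In (b), side edges that agree have total weight $8\omega$ and decide the value. In (c), it follows that both side edges must vote for $v_i$. So must the edge to the successor, since otherwise weight at least $2\omega$ votes against $v_i$ and only $\omega/2$ votes for it.
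\end{proof}

\subsection{Rails}

Rails distribute the value of a \emph{variable vertex} $x$ to the \emph{clients} of its two literals. Each client comes with one edge that is still to be attached. The weight of this edge is prescribed, and so is whether it is straight or twisted.

For a literal $\ell\in\{x,\neg x\}$ with an ordered list of $D\geq0$ clients, the \emph{rail} of $\ell$ is a path $s_1,\dots,s_{2D+1}$ of straight edges. We join $x$ to $s_1$ by an edge that is straight if $\ell=x$ and twisted if $\ell=\neg x$. The edge leaving $s_{2D+1}$ is a constant edge that votes for $0$. The $i$-th client is attached to $s_{2i-1}$ or to $s_{2i}$, whichever has the appropriate polarity. We call that vertex the \emph{tap} of the client.

Let $\Lambda$ be one plus the total weight of the client edges of both literals. On both rails, the edge $xs_1$ has weight $\Lambda$. The weight of the edge leaving $s_i$ equals that of the edge entering $s_i$, minus that of the client edge at $s_i$ if there is one. All these weights are positive.

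At a later time we hint $x$, divide the scale by four, and release $x$. After that we hint every rail vertex. We say that a client \emph{holds} $\ell$ if its edge votes for $1$ at its tap. A client with a straight edge does so when its value is $1$, and a client with a twisted edge when its value is $0$.

\begin{lemma}\label{lem:rail}
Suppose that all vertices on the rail of $\ell$ have the same hint $H$, and that $H\leq\ell$.
\begin{enumerate}[label=(\alph*)]
\item We have $\ell\geq s_1\geq s_2\geq\dots\geq s_{2D+1}$.
\item If $H=\ell$, then every $s_i$ equals $\ell$.
\item If $\ell=1$, $H=0$ and $x\neq h(x)$, then some client holds $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $s_0=\ell$, so that the edge entering $s_i$ votes for $s_{i-1}$. This edge and the hint edge together outweigh the other edges at $s_i$. Hence $s_{i-1}=H$ implies $s_i=H$. This proves (b). It also proves (a), because either $H=0$, or $H=\ell=1$.

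For (c), consider the edges at $x$. There are two rail edges of equal weight, the hint edge, and at most one edge lighter than the hint edge. As the hint votes against $x$, both rail edges must vote for $x$. In particular $s_1=1$. Let $s_i$ be the last rail vertex with value $1$. Its hint edge and its leaving edge vote for $0$. Unless it has a client edge that votes for $1$, the votes for $0$ outweigh the entering edge, contradicting local optimality.
\end{proof}

\section{PLS-hardness for Maximum Degree Four}

We now prove our main result. The construction makes two passes over a sequence of locks. The first pass lays out their heavy parts in discounted layers. The second pass, which is lighter than all of the first, supplies their hints.

\begin{theorem}\label{thm:main}
\LMC{} is PLS-complete on graphs of maximum degree four.
\end{theorem}

The following consequences are obtained by standard reductions, given in Appendix~\ref{app:cor}. Parts (b) and (c) were known with ten and five in place of eight and four \citep{ET11,GGM22}.

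\begin{corollary}\label{cor:main}
It is PLS-complete to find each of the following:
\begin{enumerate}[label=(\alph*)]
\item a locally optimal cut of a $4$-regular graph;
\item an assignment that is optimal under single flips for a weighted Max-2SAT instance in which every variable occurs in at most eight clauses;
\item a pure Nash equilibrium of a linear congestion game in which every player has two strategies of at most four resources each, and every resource is available to two players.
\end{enumerate}
\end{corollary}

\paragraph{The \LO{} problem.}
We reduce from the generic form of local search.

\begin{definition}[\LO]
Given Boolean circuits $S:\{0,1\}^N\to\{0,1\}^N$ and $f:\{0,1\}^N\to\{0,\dots,2^d-1\}$, find $y\in\{0,1\}^N$ with $f(S(y))\leq f(y)$.
\end{definition}

\begin{theorem}[\citealp{JPY88}]
\LO{} is PLS-complete.
\end{theorem}

Indeed, their complete problem \textsc{Flip} is the case in which $S(y)$ is a better string at Hamming distance one from $y$ if there is one, and is $y$ otherwise.

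\paragraph{Ordered formulas.}
Locks work with formulas of the following shape.

\begin{definition}[Ordered formula]
An \emph{ordered formula} has a vector $q$ of Boolean \emph{parameters}, variables $x_1,\dots,x_n$, and an even number $m\geq2$ of clauses
\[
x_{j(k)}\vee a_{k,1}\vee a_{k,2}\qquad(k\in[m]),\qquad\text{where } j(1)\leq\dots\leq j(m).
\]
The variable $x_{j(k)}$ is the \emph{head} of clause $k$. Each \emph{body literal} $a_{k,i}$ is a literal of a parameter, or of a variable with index less than $j(k)$. For given values of $q$, a \emph{solution} is an assignment $x$ that satisfies all clauses and has $x_n=0$.
\end{definition}

Any clause can be satisfied by setting its head to $1$, and we will use this to let rings complete their rounds. The requirement $x_n=0$ keeps the formulas expressive, as the next lemma shows. It is proved in Appendix~\ref{app:formula}.

\begin{lemma}\label{lem:formula}
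Given a circuit $C(q,y)$ with $y\in\{0,1\}^N$, we can construct in polynomial time an ordered formula with parameters $q$ and $n>N$ variables, together with a circuit $E$, such that:
\begin{enumerate}[label=(\alph*)]
\item if $x$ is a solution for $q$, then $C(q,(x_1,\dots,x_N))=1$;
\item if $C(q,y)=1$, then $E(q,y)$ is a solution for $q$.
\end{enumerate}
\end{lemma}

\subsection{Construction of the Graph}

Fix an instance $(S,f)$ of \LO. For $r\in[d]$ and $q\in\{0,1\}^{r-1}$, let
\begin{equation}\label{eq:threshold}
C_r(q,y)=\mathbf 1\Big[f(y)\geq\sum_{i<r}q_i2^{d-i}+2^{d-r}\Big].
\end{equation}
Let $\varphi_r$ and $E_r$ be the formula and the circuit that Lemma~\ref{lem:formula} gives for $C_r$. Lock $r$ is built from $\varphi_r$. It has an output bit $p_r$ and a display $z^r\in\{0,1\}^N$, and its parameters are $q=(p_1,\dots,p_{r-1})$.

\subsubsection{The first pass}

We lay out the locks in the order $r=1,\dots,d$. We describe a single lock and drop the index $r$. Its parameters are already available as signals.

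\paragraph{Rings.}
Every clause $k$ has two \emph{literal rings}, one for each \emph{branch} $i\in\{1,2\}$, and one \emph{clause ring}. The lock also has one \emph{output ring}. Their vertices are listed below in order, starting from the valve. We omit the index $k$ from the vertices of a clause when it is clear.
\[
\begin{array}{lll}
\text{literal ring } i: & (\lambda_i,\alpha_i,c_i,\beta_i,\beta_i'), & \text{base weight }\omega_1,\\[2pt]
\text{clause ring}: & (\gamma,o,b,e,e'), & \text{base weight }\omega_3,\\[2pt]
\text{output ring}: & (\tau,t_0,t_1,\dots,t_m,u), & \text{base weight }\omega_5.
\end{array}
\]
Here $\omega_i=4^{-i}\omega_0$, and $\omega_0$ is chosen below. The output ring has odd length because $m$ is even. The vertices $\beta_i'$ and $e'$ are plain.

The side edges are given in Table~\ref{tab:side}. An entry $\tap{\ell}$ means that the vertex is a client of the literal $\ell$. We write $\tap{\ell}_v$ for the tap of the client $v$, and omit the subscript when it is not needed. Note that $b,c_1,c_2$ form a triangle, and that the edge $o_kt_k$ joins clause $k$ to the output ring.

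\begin{table}[ht]
\centering
\begin{tabular}{lllll}
\toprule
Vertex & Kind & First side edge & Second side edge & Weight of each\\
\midrule
$\alpha_i$, $\beta_i$ & heavy & $\tap{a_{k,i}}$ & constant $0$ & $\omega_0$\\
$c_i$ & light & $b$ & $c_{3-i}$ (twisted) & $\omega_2$\\
\midrule
$b$ & heavy & $c_1$ & $c_2$ & $\omega_2$\\
$e$ & heavy & $\tap{x_{j(k)}}$ (twisted) & constant $1$ & $\omega_2$\\
$o$ & light & $t_k$ & constant $1$ & $\omega_4$\\
\midrule
$t_0$ & heavy & $\tap{x_n}$ (twisted) & constant $1$ & $\omega_4$\\
$t_k$, $k\in[m]$ & heavy & $o_k$ & constant $0$ & $\omega_4$\\
$u$ & light & $p$ & constant $1$ & $\omega_6$\\
\bottomrule
\end{tabular}
\caption{The side edges of a lock. Non-constant edges are straight unless marked otherwise. An edge between two ring vertices is listed at both ends.}
\label{tab:side}
\end{table}

Suitable polarities exist, because each ring has two possible labellings. Label the output ring arbitrarily, and give $p$ the polarity opposite to that of $u$. Label each clause ring so that $o_kt_k$ is straight, and each literal ring so that $c_ib$ is straight. Then $c_1$ and $c_2$ have the same polarity, so $c_1c_2$ is twisted, as required.

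\paragraph{Parameters.}
For each client of a literal of a parameter, we compute a separate signal with the value of that literal and the appropriate polarity. This signal is the tap of the client. We let $\omega_0$ be the scale after this computation, and insert the side edges.

\paragraph{Output vertices.}
The vertex $p$ has three edges of weight $\omega_6$: the edge to $u$, a straight edge as a client of $\neg x_n$, and a constant edge that votes for $0$. We set $\sigma=\omega_6/4$ and release $p$.

Next we compute $N$ copies of $p$ and add the display vertices $z_1,\dots,z_N$. Each $z_j$ has three edges whose weight is the current scale: a straight edge to its own copy of $p$, a straight edge as a client of $x_j$, and a constant edge that votes for $0$. We divide the scale by four and release $z_1,\dots,z_N$.

\paragraph{Variable vertices.}
All client edges now have known weights. For every variable $x_j$ we add a variable vertex and its two rails. The order of the clients is arbitrary, except that in each literal ring $\beta_i$ comes before $\alpha_i$.

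\subsubsection{The second pass}

\paragraph{Targets.}
Let $\hat y=z^r$ for the largest $r$ with $p_r=1$, and let $\hat y=0^N$ if there is no such $r$. Once all locks have been laid out, we compute for each lock $r$ the \emph{target}
\begin{equation}\label{eq:target}
x^*=E_r\big((p_1,\dots,p_{r-1}),\,S(\hat y)\big).
\end{equation}

\paragraph{Hints.}
Consider again a single lock. Its hints are defined using the following terms, in which literals are evaluated at the variable vertices and the parameters.
\begin{itemize}[label=-]
\item The variable $x_j$ is \emph{settled} if $x_j=h(x_j)$.
\item Suppose that $x_1,\dots,x_{j(k)-1}$ are all settled and that clause $k$ has a true body literal. Then its \emph{wanted} branch is the least $i$ for which $a_{k,i}$ is true. In every other case, the clause has no wanted branch.
\item A clause is \emph{dirty} if $\beta_i'=1$ for a branch $i$ that is not wanted.
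\item A clause is \emph{done} if it has a wanted branch $i$, and $\beta_i'=\gamma=1$.
\end{itemize}
The hints are
\begin{align*}
h(\lambda_i)&=\mathbf 1[\text{branch $i$ is wanted}],\\
h(\gamma)&=\mathbf 1[p=0\text{ and the clause is not dirty}],\\
h(\tau)&=\mathbf 1[p=1\text{ or no clause is dirty}],\\
h(s)&=\ell\wedge\mathbf 1[p=1\text{ or $x_j$ is settled}]\quad\text{for $s$ on the rail of $\ell\in\{x_j,\neg x_j\}$},\\
h(x_j)&=\begin{cases}
0&\text{if $x_j^*=0$, all clauses with head $x_j$ are done, and ($j<n$ or $\tau=1$),}\\
1&\text{otherwise.}
\end{cases}
\end{align*}

We attach them in the following order. For $j=1,\dots,n$:
\begin{enumerate}
\item for each clause with head $x_j$, hint $\lambda_1$, then $\lambda_2$, then $\gamma$;
\item if $j=n$, hint $\tau$;
\item hint $x_j$, and then the vertices of its rails.
\end{enumerate}
Recall that hinting a valve releases that valve and the plain vertices of its ring, and that hinting $x_j$ releases $x_j$. So every hint depends only on $p$, the parameters, the target, earlier hints, and vertices that have already been released. Hence the definitions are not circular, and Lemma~\ref{lem:discount} applies to each of them. The scale is below every base weight throughout this pass, as the rings require.

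After doing this for all locks, we implement the constant edges as in Section~\ref{sec:values}. This completes the graph.

\subsection{Analysis}

Fix a locally optimal cut and one lock. By Lemma~\ref{lem:ring}, we have $\beta_i'=\beta_i$ and $e'=e$ in every clause $k$, and
\begin{gather}
\lambda_i=\maj(h(\lambda_i),\alpha_i,\neg\beta_i),\qquad
\alpha_i=\lambda_i\wedge\tap{a_{k,i}}_{\alpha_i},\qquad
\beta_i=c_i\wedge\tap{a_{k,i}}_{\beta_i},\label{eq:L}\\
c_i\neq\alpha_i\ \Longrightarrow\ \beta_i=b=c_i\ \text{ and }\ c_{3-i}\neq c_i,\label{eq:c}\\[4pt]
\gamma=\maj(h(\gamma),o,\neg e),\qquad
b=\maj(o,c_1,c_2),\qquad
e=b\vee\neg\tap{x_{j(k)}},\label{eq:G}\\
o\neq\gamma\ \Longrightarrow\ o=b=t_k=1.\label{eq:o}
\end{gather}
In particular, $\gamma=1$ implies $o=1$. For the output ring, the same lemma gives
\begin{gather}
\tau=\maj(h(\tau),t_0,\neg u),\qquad
t_0=\tau\vee\neg\tap{x_n},\qquad
t_k=t_{k-1}\wedge o_k,\label{eq:T}\\
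u\neq t_m\ \Longrightarrow\ u=p=1\ \text{ and }\ \tau=0.\label{eq:u}
\end{gather}
Each output vertex has three edges of equal weight and at most one lighter edge, so
\begin{equation}\label{eq:p}
p=u\wedge\tap{\neg x_n},\qquad z_j=p\wedge\tap{x_j}.
\end{equation}
Finally, Lemma~\ref{lem:rail}, the order of the clients, and the hints on the rails give three facts about taps.
\begin{enumerate}[label=(T\arabic*)]
\item We always have $\tap{\ell}\leq\ell$ and $\tap{a_{k,i}}_{\alpha_i}\leq\tap{a_{k,i}}_{\beta_i}$.
\item We have $\tap{\ell}=\ell$ if $p=1$, or if $\ell$ is a literal of a parameter or of a settled variable.
\item If $p=0$ and $x_j$ is not settled, then some client holds the true literal of $x_j$.
\end{enumerate}
The analysis of the lock uses only these relations and the definitions of the hints.

\paragraph{Locks with output one.}
We first show that the output $p=1$ can be trusted.

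\begin{lemma}\label{lem:sound}
If $p=1$, then $(x_1,\dots,x_n)$ is a solution and $z_j=x_j$ for all $j\in[N]$.
\end{lemma}

\begin{proof}
By (T2), every tap equals its literal. So \eqref{eq:p} gives $z_j=x_j$, $u=1$ and $x_n=0$. By \eqref{eq:T} we have $t_0=1$, and then $\tau=1$ because $h(\tau)=1$. Now \eqref{eq:u} gives $t_m=1$, and therefore $o_k=1$ for all $k$.

Consider a clause $k$ whose head is false. By \eqref{eq:G} we have $e=1$, and then $\gamma=0$ because $h(\gamma)=0$. Thus $o\neq\gamma$, and \eqref{eq:o} gives $b=1$. By \eqref{eq:G}, $c_i=1$ for some $i$. By \eqref{eq:c}, $\alpha_i=1$ or $\beta_i=1$. In both cases $a_{k,i}$ is true by \eqref{eq:L}, so the clause is satisfied.
\end{proof}

\paragraph{Locks with output zero.}
The next three lemmas identify what can block a clause or a variable. A dirty clause can only be kept dirty by the output ring. A clause can only fail to have $o=1$ if its head is not settled. A variable can only fail to be settled because of a dirty clause with a later head.

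\begin{lemma}\label{lem:dirty}
Suppose that $p=0$. Then $\beta_i=c_i$ in every literal ring. Moreover, if clause $k$ is dirty, then $o_k=t_k=1$.
\end{lemma}

\begin{proof}
By \eqref{eq:L}, $\beta_i\leq c_i$. Suppose that $c_i=1$. If $\alpha_i=0$, then $\beta_i=1$ by \eqref{eq:c}. If $\alpha_i=1$, then the tap of $\alpha_i$ is $1$. By (T1), so is the tap of $\beta_i$, and again $\beta_i=1$.

Now let $i$ be a branch of clause $k$ that is not wanted and has $\beta_i=c_i=1$. Since $h(\lambda_i)=0$, \eqref{eq:L} gives $\lambda_i=0$ and $\alpha_i=0$. By \eqref{eq:c}, $b=1$ and $c_{3-i}=0$. Then \eqref{eq:G} gives $o=b=1$ and $e=1$. As $h(\gamma)=0$, it also gives $\gamma=0$. So $t_k=1$ by \eqref{eq:o}.
\end{proof}

\begin{lemma}\label{lem:head}
Suppose that $p=0$. If the head of clause $k$ is settled, then $o_k=1$.
\end{lemma}

\begin{proof}
Let $x_j$ be the head, and assume that $o=0$. Then $\gamma=0$, so the clause is not done, and hence $x_j=h(x_j)=1$. By (T2) and \eqref{eq:G}, $e=b$.

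By Lemma~\ref{lem:dirty}, the clause is not dirty. Since at most one branch is wanted, at most one of $c_1,c_2$ is $1$. Therefore $e=b=\maj(0,c_1,c_2)=0$. But $h(\gamma)=1$, so $\gamma=\maj(1,0,1)=1$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:unsettled}
Suppose that $p=0$. If $x_j$ is not settled, then some clause $k$ with $j(k)>j$ is dirty.
\end{lemma}

\begin{proof}
By (T3), some client holds the true literal of $x_j$. This client is not $p$ or $z_j$, since these have straight edges and value $0$.

Next we exclude the vertices $e$ of clauses with head $x_j$, and the vertex $t_0$ when $j=n$. These are clients of the positive literal, so suppose that $x_j=1$. Then $h(x_j)=0$, and all clauses with head $x_j$ are done. In each of them $o=\gamma=1$ and $c_i=1$ for some $i$, so $e=b=1$. If $j=n$, then $h(x_n)=0$ also requires $\tau=1$, so $t_0=1$. As these clients have twisted edges, none of them holds $x_j$.

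The client is therefore a vertex $\alpha_i$ or $\beta_i$ with value $1$, in a clause $k$ that has a literal of $x_j$ in its body. Then $j(k)>j$, and the clause has no wanted branch because $x_j$ is not settled. If $\beta_i=1$, the clause is dirty. Otherwise $\alpha_i=1$ and $c_i=\beta_i=0$. Then \eqref{eq:c} gives $\beta_{3-i}=c_{3-i}=1$, and the clause is dirty as well.
\end{proof}

We can now exclude deadlocks. This is where we use that the output ring visits the clauses in the order of their heads.

\begin{lemma}\label{lem:deadlock}
Suppose that $p=0$. Then no clause is dirty, every variable is settled, $o_k=\gamma_k=1$ for all $k$, and $\tau=1$.
\end{lemma}

\begin{proof}
Assume that some clause is dirty, and let $k$ be the last one. No dirty clause has a head of index greater than $j(k)$. By Lemma~\ref{lem:unsettled}, all of $x_{j(k)},\dots,x_n$ are settled. By Lemma~\ref{lem:head}, $o_{k'}=1$ for all $k'>k$.

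Lemma~\ref{lem:dirty} gives $t_k=1$. By \eqref{eq:T}, both $t_0=1$ and $t_m=1$, and then $u=1$ by \eqref{eq:u}. Since $h(\tau)=0$, we get $\tau=\maj(0,1,0)=0$. Hence $x_n=h(x_n)=1$. Now (T2) and \eqref{eq:T} give $t_0=0$, a contradiction.

So no clause is dirty. By Lemmas~\ref{lem:unsettled} and~\ref{lem:head}, every variable is settled and every $o_k$ is $1$. As $h(\gamma_k)=1$, every $\gamma_k$ is $1$ too.

Finally, assume that $\tau=0$. As above, $x_n=1$ and $t_0=0$. Then $t_m=0$, and $u=0$ by \eqref{eq:u}. But now $h(\tau)=1$, so $\tau=\maj(1,0,1)=1$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:complete}
If the target $x^*$ is a solution, then $p=1$.
\end{lemma}

\begin{proof}
Assume that $p=0$, so that Lemma~\ref{lem:deadlock} applies.

We claim that every clause with a true body literal is done. Such a clause has $\gamma=1$, and it has a wanted branch $i$ because all variables are settled. Suppose that $\beta_i=c_i=0$. Then $\lambda_i=\maj(1,\alpha_i,1)=1$, and $\alpha_i=1$ by (T2). By \eqref{eq:c}, $\beta_{3-i}=c_{3-i}=1$, so the clause is dirty. This is impossible, which proves the claim.

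We now show by induction on $j$ that $x_j=x^*_j$. If $x_j^*=1$, then $x_j=h(x_j)=1$. If $x_j^*=0$, then every clause with head $x_j$ has a body literal that is true under $x^*$. By the induction hypothesis, this literal is also true under $x$. So all these clauses are done. Since $\tau=1$, we obtain $x_j=h(x_j)=0$.

In particular $x_n=0$, and $\tap{\neg x_n}=1$ by (T2). Since $\tau=1$ and all $o_k$ are $1$, \eqref{eq:T} and \eqref{eq:u} give $u=1$. Then $p=1$ by \eqref{eq:p}, a contradiction.
\end{proof}

\paragraph{Degrees and weights.}
Every vertex has at most four edges:
\begin{itemize}[label=-]
\item a heavy or light vertex has two ring edges and two side edges;
\item a valve has two ring edges, a hint edge, and at most one edge after its release;
\item a plain vertex has two ring edges, and at most one edge after its release;
\item a variable vertex has two rail edges, a hint edge, and at most one edge after its release;
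\item a rail vertex has an entering edge, a leaving edge, a hint edge, and at most one client edge;
\item an output vertex has three edges, and at most one after its release.
\end{itemize}
Gates are covered by Lemma~\ref{lem:discount}, and the vertices $\kappa_i$ have degree at most three.

There are $d$ locks of polynomial size, and every target and hint has a circuit of polynomial size. Each step divides the scale by a power of four whose exponent is at most linear in the size of the circuit or ring involved. So the final scale is $4^{-K}$ for a polynomially bounded $K$. Every weight is a positive integer multiple of $4^{-K}$ and is polynomially bounded. Multiplying by $4^K$ gives integer weights of polynomial bit length, and the whole construction takes polynomial time.

\paragraph{Extraction.}
It remains to combine the locks.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We map a cut to the string $\hat y$. Suppose that the cut is locally optimal, and let $P=\sum_{r\in[d]}p_r2^{d-r}$. We show that
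\[
f(S(\hat y))\leq P\leq f(\hat y).
\]

The second inequality is trivial if $P=0$. Otherwise let $r$ be the largest index with $p_r=1$. For $q=(p_1,\dots,p_{r-1})$, the threshold in \eqref{eq:threshold} equals $P$. Lemmas~\ref{lem:sound} and~\ref{lem:formula}(a) give $C_r(q,z^r)=1$, that is, $f(\hat y)\geq P$.

For the first inequality, assume that $f(S(\hat y))>P$. Let $r$ be the most significant position in which these two $d$-bit numbers differ. Then $p_r=0$, while the leading bits of $f(S(\hat y))$ are $p_1,\dots,p_{r-1},1$. Hence $C_r((p_1,\dots,p_{r-1}),S(\hat y))=1$. By Lemma~\ref{lem:formula}(b), the target \eqref{eq:target} of lock $r$ is a solution. Lemma~\ref{lem:complete} then gives $p_r=1$, a contradiction.

Thus $\hat y$ solves the given instance of \LO.
\end{proof}

\section{Discussion and Future Work}

Together with the results of \citet{Loebl91} and \citet{Poljak95}, Theorem~\ref{thm:main} determines the complexity of \LMC{} for every bound on the degree. We close with two questions that our proof leaves open.

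In a binary Boolean constraint problem, a variable may have a unary term that does not count towards its degree. This is the role of our constant edges. However, some of our vertices, such as $b$, $c_1$ and $c_2$, have four neighbours that are not constant, and we do not know how to do without them.

\begin{opproblem}
Is it PLS-complete to find a local maximum, under single flips, of a quadratic function on $\{0,1\}^n$ in which every variable interacts with at most three others?
\end{opproblem}

Our analysis concerns local optima only, and we do not claim that the reduction is \emph{tight} in the sense of \citet{SY91}. The two usual consequences of tightness, exponentially long searches and PSPACE-hardness of finding a reachable optimum, are already known for degree four \citep{MT10}.

\begin{opproblem}
Is \LMC{} on graphs of maximum degree four PLS-complete under tight reductions?
\end{opproblem}

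\appendix

\section{Proof of Lemma~\ref{lem:formula}}\label{app:formula}

Introduce a vector $g$ of variables, one for each gate of $C$. The standard encoding of a circuit gives a 3-CNF formula $\psi(q,y,g)$ that is true exactly when $g$ lists the values of the gates on input $(q,y)$ and the output is $1$. By repeating literals, we may assume that every clause has exactly three.

Add one new variable $x_n$. For each clause $a\vee a'\vee a''$ of $\psi$, add a new variable $v$ and replace the clause by
\[
v\vee a\vee a'\qquad\text{and}\qquad x_n\vee\neg v\vee a'',
\]
with heads $v$ and $x_n$ respectively. Order the variables with $y$ first, then $g$, then the variables $v$, and $x_n$ last. After sorting the clauses by head, we have an ordered formula with an even number of clauses.

If $x_n=0$, the two new clauses imply $a\vee a'\vee a''$, which proves (a). For (b), let $E(q,y)$ output $y$, the values of the gates, the value $v=\neg(a\vee a')$ for each clause, and $x_n=0$. If $C(q,y)=1$, this assignment satisfies $\psi$, and hence both new clauses in each pair. \qed

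\section{Proof of Corollary~\ref{cor:main}}\label{app:cor}

All three problems are in PLS. For hardness, take a graph $G$ of maximum degree four with positive integer weights.

(a) Multiply the weights by five. While the graph is not $4$-regular, take two disjoint copies of it and join every vertex of degree less than four to its twin by an edge of weight one. This stops after at most four rounds. A move that improves the cut within one copy of $G$ gains at least five there, and loses at most four on the new edges. So a locally optimal cut of the new graph restricts to a locally optimal cut of $G$.

(b) Replace each edge $vv'$ of weight $w$ by the clauses $v\vee v'$ and $\neg v\vee\neg v'$, both of weight $w$. The satisfied weight equals the total weight of $G$ plus the weight of the cut.

(c) For each edge of weight $w$, create two resources, one for each side, whose cost is $w$ times the number of users. A player who chooses a side uses the resources for that side on all her edges. Her cost is the total weight of her edges plus the weight of her uncut edges. The pure Nash equilibria are therefore exactly the locally optimal cuts. \qed

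\end{document}
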